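\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\stat}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\begin{document}

\title{The Second Law for a $d$-level Markovian open system may require $(1-o(1))\,d^4$ temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It was argued in \cite{Alicki} that the Second Law for a Markovian open system out of equilibrium needs local temperatures instead of a single one. Here their number is determined. A $d$-level system may need $(1-o(1))d^4$ temperatures, asymptotically one for each real parameter of its generator. This happens even if it has a single Bohr frequency and undergoes only energy-conserving collisions with thermal ancillas. The worst-case number is two for weak coupling to heat baths, of order $d^2$ for classical jump processes, and of order $\varepsilon^{-1/2}$ if an error $\varepsilon$ is tolerated. Deciding whether any set of temperatures suffices is NP-hard.
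\end{abstract}

The author of \cite{Alicki} used quantum master equations to argue, against the temperature-like variable of \cite{Sorkin}, that one temperature cannot describe a non-equilibrium environment. His remedy is one temperature for each bath or each transition frequency, as in \cite{DLU,AGK}. Here the same formalism is used to find how many temperatures are necessary. Related work assigns two extreme temperatures to a quantum state \cite{LPB}, or characterizes the generators obeying detailed balance at one temperature \cite{Luo}. We know of no earlier lower bound on this number that grows with the dimension.

Take a $d$-level system with Hamiltonian $H$ and the master equation ($\hbar=k_B=1$)
\begin{equation}
\frac{d\rho}{dt}=\cL\rho=-\mathrm{i}[h,\rho]+\sum_v\cD[v]\rho,\qquad
\cD[v]\rho=v\rho v^\dagger-\tfrac12\{v^\dagger v,\rho\}.
\end{equation}
Such an $\cL$ is a GKLS generator with jump operators $v$. A \emph{thermal decomposition} is a splitting into GKLS generators
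\begin{equation}
\cL=\sum_{\alpha=1}^N\cL_\alpha,\qquad \cL_\alpha e^{-H/T_\alpha}=0,\qquad 0<T_\alpha<\infty .
\label{dec}
\end{equation}
By Spohn's inequality \cite{Spohn}, it gives the Second Law for $S=-\Tr(\rho\ln\rho)$ in the form used in \cite{Alicki},
\begin{equation}
\frac{dS}{dt}\ \ge\ \sum_\alpha\frac{J_\alpha}{T_\alpha},\qquad J_\alpha=\Tr(H\cL_\alpha\rho).
\end{equation}
For slow driving, everything below applies at each instant.

The stationarity in \eqref{dec} is forced if each term is to obey its own Clausius inequality in all states. Indeed, let $\sigma$ be the Gibbs state at $T_\alpha$. That inequality says that $-\Tr[(\cL_\alpha\rho)(\ln\rho-\ln\sigma)]\ge0$. This function vanishes at $\rho=\sigma$, and its derivative there in the direction $X=\cL_\alpha\sigma$ is $-\int_0^\infty\Tr[X(\sigma+s)^{-1}X(\sigma+s)^{-1}]\,ds$. The derivative is negative unless $X=0$.

Let $N(\cL)$ be the least $N$ in \eqref{dec}, or $\infty$ if no decomposition exists. Terms with equal temperatures can be merged, so $N(\cL)$ counts distinct temperatures. The claim of \cite{Alicki} corresponds to $N(\cL)>1$.

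By a \emph{collision generator} at temperature $T$ we mean a positive multiple of $\Phi-\mathrm{id}$, where $\Phi$ is a thermal operation \cite{Janzing}. Thus $\Phi$ couples the system to a finite ancilla in a Gibbs state at $T$, applies an energy-conserving unitary and discards the ancilla. This generator describes collisions at Poisson times. It annihilates $e^{-H/T}$ and commutes with the free evolution.

\stat{Theorem 1}{The largest finite value $N_{\max}(d)$ of $N(\cL)$, over all $H$ and $\cL$ in dimension $d$, satisfies
\[
d^4-O(d^{7/2}\ln^2d)\ \le\ N_{\max}(d)\ \le\ d^4-d^2 .
\]
The lower bound is reached for an $H$ with only two eigenvalues, $0$ and $\omega$, by a sum $\cL$ of collision generators with temperatures in any prescribed open interval. It also holds for all generators in some neighbourhood of this $\cL$.}

So no fixed number of temperatures suffices, and neither does a frequency-dependent temperature $T_\omega$.

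The upper bound is Carath\'eodory's argument. Generators lie in a real vector space of dimension $d^4-d^2$. If $N$ is larger, there is a nontrivial relation $\sum c_\alpha\cL_\alpha=0$, which we scale so that $\max c_\alpha=1$. Then $\cL=\sum(1-c_\alpha)\cL_\alpha$ is a shorter decomposition.

All the lower bounds rest on two facts. Fix an eigenbasis of $H$ with energies $E_a$. An \emph{arc} is a pair $e=(a'\to a)$ with $a'\neq a$, and we write $v_e=\langle a|v|a'\rangle$. For arcs $e=(a'\to a)$ and $f=(c'\to c)$ put
\begin{equation}
C_{ef}=\sum_v v_e\overline{v_f}=\langle a|\,\cL\bigl(|a'\rangle\langle c'|\bigr)|c\rangle,\qquad r_e=C_{ee}.
\end{equation}
The matrix $C$ is positive semidefinite and linear in $\cL$. It is unaffected by $h$ and by diagonal jump operators. Its diagonal entries $r_e$ are the transition rates.

First, call a linear relation $\sum_e\lambda_ev_e=0$ a \emph{tie}. All jump operators obey it exactly when $\sum\lambda_eC_{ef}\overline{\lambda_f}=0$. By positivity, every tie obeyed by the jump operators of $\cL$ is obeyed by those of each $\cL_\alpha$.

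Second, call $r_{a'\to a}e^{-E_{a'}/T}$ the \emph{flux} of an arc. The diagonal part of $\cL_\alpha e^{-H/T_\alpha}=0$ says that $\cL_\alpha$ is \emph{balanced}: the flux into any set of basis states equals the flux out of it. When the energies are multiples of $\omega$ we use $x=e^{-\omega/T}$ in place of $T$.

We begin with weak coupling, which covers the heat baths and the photon bath of \cite{Alicki}. There $\cL$ consists of terms annihilating all Gibbs states, and of terms
\[
\gamma_j\bigl(\cD[S_j]+e^{-\omega_j/T_j}\cD[S_j^\dagger]\bigr),\qquad [H,S_j]=-\omega_jS_j,\quad \omega_j>0,\quad 0<T_j<\infty .
\]
Each $e^{-\omega_j/T_j}$ is a convex combination of $e^{-\omega_j/T_{\min}}$ and $e^{-\omega_j/T_{\max}}$. Splitting each term accordingly gives $N(\cL)\le2$. This elementary regrouping changes the entropy currents, but it shows that such examples never force a third temperature. For that one needs baths that preserve a Gibbs state without detailed balance. They are known to occur, for instance as dilute gases \cite{ASG}.

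The second example is a classical jump process, $\cL=\sum r_{a'\to a}\cD[|a\rangle\langle a'|]$.

\stat{Theorem 2}{For classical jump processes the largest finite value of $N(\cL)$ lies between $\lfloor(d-1)^2/4\rfloor$ and $d(d-1)$. If $H$ has two eigenvalues, it is at most $2$.}

\noindent\emph{Proof.} In \eqref{dec} each $\cL_\alpha$ can be replaced by the classical process with the same rates. Carath\'eodory's argument then gives the bound $d(d-1)$.

Suppose that $H$ has eigenvalues $0$ and $\omega$, and let $x_\pm$ be the extreme values of $x_\alpha$. Multiplying the rates out of the excited states by $x_\alpha/x_\pm$ turns $\cL_\alpha$ into a process balanced at $x_\pm$. Since $1/x_\alpha$ lies between $1/x_+$ and $1/x_-$, the process $\cL_\alpha$ is a convex combination of these two. Hence $N\le2$.

For the lower bound take a state $0$ of energy zero, $\lfloor(d-1)/2\rfloor$ states $i$ of energy $\omega$, and $\lceil(d-1)/2\rceil$ states $j$ of energy $2\omega$. The cycle $\Delta_{ij}(x)$ with rates
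\begin{equation}
r_{0\to i}=x,\qquad r_{i\to j}=1,\qquad r_{j\to0}=1/x
\label{cycle}
\end{equation}
is balanced at $x$. Choose positive $A_i,B_j$ such that the numbers $x_{ij}=B_j/A_i$ are distinct and smaller than $1$. Put $\cL=\sum_{ij}\Delta_{ij}(x_{ij})$. The linear functional
\[
\sum_iA_i^2r_{0\to i}-2\sum_{ij}A_iB_jr_{i\to j}+\sum_jB_j^2r_{j\to0}
\]
equals $(A_ix-B_j)^2/x$ on $\Delta_{ij}(x)$, so it vanishes on $\cL$. Any $\cL_\alpha$ uses only the arcs of $\cL$, so by balance it has the rates of $\sum_{ij}r^\alpha_{i\to j}\Delta_{ij}(x_\alpha)$. The functional is therefore non-negative on every $\cL_\alpha$, and hence zero. Thus $r^\alpha_{i\to j}>0$ forces $x_\alpha=x_{ij}$, and all the $x_{ij}$ must occur. \hfill$\square$

\medskip
The third example proves the lower bound of Theorem 1. By Theorem 2 it must use coherence. The plan is to spend $o(d)$ states on a network which reads a few integers from the digits of the temperature. These integers then select the only coherence $C_{ef}$ among the remaining states to which that temperature can contribute.

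Call an operator \emph{monomial} if its diagonal vanishes and each row and column has at most one nonzero entry, of modulus one.

\stat{Lemma 1}{Let all energies be integer multiples of $\omega$. Let $u_1,\dots,u_M$ be monomial with $[H,u_j]=\nu_j\omega u_j$, and let $n_j$ be integers. Suppose that $\sum_jx^{n_j}\cD[u_j]$ is balanced at $x$ for every $x\in(0,1)$. Then, for each $x$, it becomes a collision generator after diagonal jump operators are added.}

\noindent\emph{Proof.} Give the ancilla the states $|j\rangle$ and $|j'\rangle$, with energies $n_j\omega$ and $(n_j-\nu_j)\omega$. Put $U|a,j\rangle=u_j|a\rangle\otimes|j'\rangle$ if $u_j|a\rangle\ne0$. Let $U$ fix $|a,j\rangle$ if $u_j|a\rangle=0$, and fix $|a,j'\rangle$ if $u_j^\dagger|a\rangle=0$. It remains to map the vectors $|a,j'\rangle$ with $u_j^\dagger|a\rangle\ne0$ onto the vectors $|a,j\rangle$ with $u_j|a\rangle\neq0$. Balance at $a$ reads
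\[
\sum_{j:\,u_j^\dagger|a\rangle\ne0}x^{n_j-\nu_j}=\sum_{j:\,u_j|a\rangle\ne0}x^{n_j}.
\]
This holds for all $x$, so the exponents agree with multiplicities. We can therefore complete $U$ by a bijection preserving both $a$ and the energy. Now $\langle j'|U|j\rangle=u_j$, and all other ancilla matrix elements of $U$ are diagonal operators. With $Z$ the partition function of the ancilla, $Z(\Phi-\mathrm{id})$ has the required form. \hfill$\square$

\medskip
Next we turn linear equations into balance conditions, using only the energies $0$ and $\omega$. Consider $R$ non-negative variables $y$ and equations of the form
\begin{equation}
\sum_y c_y\,x^{\epsilon_y}\,y=0,\qquad c_y\in\{0,\pm1\},\quad\epsilon_y\in\{0,1\}.
\label{lin}
\end{equation}
Let $G=\lceil\sqrt R\rceil$ and assign distinct pairs $(\mu_y,\mu'_y)\in\{1,\dots,G\}^2$ to the variables. Each equation gets its own \emph{cell} of $4G+2$ basis states. These are two hubs $|\pm\rangle$ of energy zero, and the states $|\pm,\mu,\epsilon\rangle$ of energy $\epsilon\omega$, with $1\le\mu\le G$ and $\epsilon=0,1$. Each nonzero term of the equation defines the arc
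\[
|c_y,\mu_y,\epsilon_y\rangle\to|{-c_y},\mu'_y,\epsilon_y\rangle ,
\]
which is said to \emph{belong} to $y$. Different variables have different arcs. The arcs joining a hub to the states of the same sign in its cell, in either direction, are called \emph{free}. Let $u_y$ be the sum of the matrix units of the arcs belonging to $y$. It has at most one arc in each cell, so it is monomial, and it commutes with $H$.

We impose the following ties: $v_e$ vanishes on all unlisted arcs, and takes a common value $w_y(v)$ on the arcs belonging to $y$. For a balanced generator obeying these ties, the numbers $y=\sum_v|w_y(v)|^2$ solve the equations. Indeed, \eqref{lin} is the balance of the ``$+$'' half of the cell.

Conversely, a solution gives a balanced \emph{network generator}. Start from $\sum_yy\,\cD[u_y]$. For each arc belonging to $y$, add a jump from the hub to its initial state at rate $x^{\epsilon_y}y$, and a jump from its final state to the other hub at rate $y$. Both are free arcs carrying the flux $x^{\epsilon_y}y$. The hubs are balanced by \eqref{lin}.

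The first group of equations, with distinct indices $0\le s,t<Q$, is
\begin{equation}
\begin{gathered}
b_t+\bar b_t=m,\qquad p_{st}+m=b_s+b_t+\bar p_{st},\\
m'=xm,\qquad m''=xm',\qquad b'_t=xb_t .
\end{gathered}
\label{A}
\end{equation}
The equation for $p_{st}$ is McCormick's standard relaxation of a product \cite{McC}. Fix $x_0$ and $\eta>0$ so that $[x_0,x_0+3^Q\eta/2]$ lies in the prescribed range of $x$. Define a linear functional, with coefficients independent of $x$, by
\[
W=\sum_t9^tb_t+\sum_{s\ne t}3^{s+t}p_{st}-\frac2\eta\sum_t3^t(b'_t-x_0b_t)+\frac{m''-2x_0m'+x_0^2m}{\eta^2}.
\]

\stat{Lemma 2}{For any real $x$, every non-negative solution of \eqref{A} has $W\ge0$. If $m=0$, then $W=0$ forces $b_t=p_{st}=0$. If $m=1$, then $W=0$ exactly when
\begin{equation}
b_t\in\{0,1\},\qquad p_{st}=b_sb_t,\qquad x=x_0+\eta\sum_t3^tb_t .
\label{bits}
\end{equation}}

\noindent\emph{Proof.} If $m=0$, then $b_t=0$ and $W=\sum3^{s+t}p_{st}$. Otherwise scale to $m=1$ and put $z=(x-x_0)/\eta$. Then
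\[
W=\Bigl(z-\sum_t3^tb_t\Bigr)^2+\sum_t9^tb_t(1-b_t)+\sum_{s\ne t}3^{s+t}(p_{st}-b_sb_t).
\]
For $s<t$, both $p_{st}$ and $p_{ts}$ are at least
\[
\max(0,b_s+b_t-1)\ \ge\ b_t(b_s+b_t-1)=b_sb_t-b_t(1-b_t).
\]
Since $2\sum_{s<t}3^s=3^t-1$, we obtain
\[
W\ \ge\ \Bigl(z-\sum_t3^tb_t\Bigr)^2+\sum_t3^tb_t(1-b_t).
\]
So $W\ge0$, and $W=0$ gives the first and last conditions in \eqref{bits}. For bits we have $p_{st}\ge b_sb_t$, and $W=0$ forces equality. The converse is immediate. \hfill$\square$

\medskip
\noindent\emph{Proof of the lower bound in Theorem 1.} Fix $n\ge6$, and let $q=\lceil\log_2n\rceil$ and $Q=6q$. Identify $\mathbb Z_n$ with $\{0,\dots,n-1\}$. Put $t(\kappa,\ell)=(\kappa-1)q+\ell$ for $1\le\kappa\le6$ and $0\le\ell<q$. We add variables $\pi^\kappa_a$, $a\in\mathbb Z_n$, with the equations
\begin{equation}
\sum_a\pi^\kappa_a=m,\qquad\sum_a\mathrm{bit}_\ell(a)\,\pi^\kappa_a=b_{t(\kappa,\ell)},
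\label{B}
\end{equation}
where $\mathrm{bit}_\ell(a)$ is the $\ell$-th binary digit of $a$. For $\kappa\in\{1,2\}$ and $\lambda\in\{3,4\}$ we add a variable $\zeta_{\kappa\lambda}$ with the equation
\begin{equation}
\sum_\ell\bigl(b_s+b_t-p_{st}-p_{ts}\bigr)\Big|_{s=t(\kappa,\ell),\ t=t(\lambda,\ell)}=m+\zeta_{\kappa\lambda}.
\label{Ham}
\end{equation}
Equations \eqref{A}, \eqref{B} and \eqref{Ham} all have the form \eqref{lin}. There are $O(\ln^2n)$ equations and $O(n)$ variables, so their cells occupy $O(\sqrt n\ln^2n)$ states.

Add one more cell of zero-energy states, namely $|a\rangle$ for $a\in\mathbb Z_n$, and $|o_1\rangle,\dots,|o_4\rangle$. Its listed arcs are as follows.
\begin{itemize}
\item The arc $a\to o_\kappa$ belongs to $\pi^\kappa_a$ for $\kappa=1,2$.
\item The arc $o_\kappa\to a$ belongs to $\pi^\kappa_a$ for $\kappa=3,4$.
\item The arcs $o_1\to o_3$ and $o_2\to o_4$ are free.
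\item All arcs $a'\to a$ within $\mathbb Z_n$ are allowed, and are called \emph{central}.
\end{itemize}
The $u_y$ remain monomial. With $\theta=e^{\mathrm{i}\pi/4}$ and addition modulo $n$, we impose the further ties
\begin{equation}
\sum_{a+a'=c,\ a\ne a'}v_{a'\to a}=w_{\pi^5_c}+\theta\,w_{\pi^6_c}\quad(c\in\mathbb Z_n),\qquad
\sum_cw_{\pi^5_c}=\sum_cw_{\pi^6_c}.
\label{ties}
\end{equation}
The total dimension is $n+O(\sqrt n\ln^2n)$. Given a large $d$, take the largest $n$ that fits and fill up with idle zero-energy states. Then $n=d-O(\sqrt d\ln^2d)$.

Call $\tau=(i,j,k,l)\in\mathbb Z_n^4$ \emph{good} if its entries are distinct and the sums $i+k$, $i+l$, $j+k$, $j+l$ are distinct. Given distinct $i,j,k$, at most five values of $l$ are excluded. The number $D$ of good quadruples therefore satisfies
\begin{equation}
D\ \ge\ n(n-1)(n-2)(n-5)=d^4-O(d^{7/2}\ln^2d).
\end{equation}

For a good $\tau$ put $(a_1,\dots,a_6)=(i,j,k,l,i+k,j+l)$. Set $m=1$ and $\pi^\kappa_a=\delta_{a,a_\kappa}$, let the $b_t$ be the binary digits of the $a_\kappa$, and let $p_{st}=b_sb_t$. For every $x$ this extends to a solution of all the equations, in which each variable is a non-negative integer times a fixed power of $x$. Take its network generator, and add the jumps $o_1\to o_3$ and $o_2\to o_4$ at unit rate. Then replace the two terms $\cD[u_{\pi^5_{i+k}}]+\cD[u_{\pi^6_{j+l}}]$ by the single term
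\[
\cD\Bigl[\,|i\rangle\langle k|+\theta\,|j\rangle\langle l|+u_{\pi^5_{i+k}}+u_{\pi^6_{j+l}}\Bigr].
\]
The new jump operator is monomial, because no equation contains both a $\pi^5$ and a $\pi^6$. All ties hold. The last cell carries unit flux around the cycles $o_3\to k\to i\to o_1\to o_3$ and $o_4\to l\to j\to o_2\to o_4$, so the generator is balanced for every $x$.

Apply Lemma 1, repeating jump operators to account for integer factors, at the value of $x$ given by \eqref{bits}. This yields a collision generator $\cL_\tau$ that obeys the ties and has $W=0$. Put
\[
\cL=\sum_{\tau\ \mathrm{good}}\cL_\tau .
\]
We show that every thermal decomposition of $\cL$ has at least $D$ terms.

Each term $\cL_\alpha$ inherits the ties, so its variables solve \eqref{A}, \eqref{B} and \eqref{Ham} at $x_\alpha$. The values of $W$ on the terms are non-negative and add up to zero, so all of them vanish. Consider a term with $m>0$. By Lemma 2 and \eqref{B}, it has $\pi^\kappa_a=m\,\delta_{a,a_\kappa}$ for some $a_1,\dots,a_6$. The left side of \eqref{Ham} is $m$ times the Hamming distance of $a_\kappa$ and $a_\lambda$. Hence the sets $I=\{a_1,a_2\}$ and $K=\{a_3,a_4\}$ are disjoint.

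By balance, the net flux into $a\in\mathbb Z_n$ along central arcs is $\pi^1_a+\pi^2_a-\pi^3_a-\pi^4_a$. So the central arcs ending in $I$ have total rate at least $2m$, and so do those starting in $K$. The functional
\[
W'=\sum_{e\ \mathrm{central}}r_e-2m
\]
is thus non-negative on this term, and trivially so on terms with $m=0$. It vanishes on $\cL$, and hence on every term. Consequently, terms with $m=0$ use no central arcs, and the other terms use only central arcs from $K$ to $I$.

Now let $e=(k\to i)$ and $f=(l\to j)$, with $(i,j,k,l)$ good. The unordered pair $\{e,f\}$ arises from exactly two good quadruples, $(i,j,k,l)$ and $(j,i,l,k)$. There are therefore $D/2$ such pairs, and for each of them
\[
C_{ef}(\cL)=\bar\theta+\theta=\sqrt2 .
\]
Suppose that a term has $C_{ef}\ne0$. Then $I=\{i,j\}$ and $K=\{k,l\}$. The four arcs from $K$ to $I$ have different sums, so each left side of the first relation in \eqref{ties} contains at most one of them. In every jump operator of this term, $w_{\pi^5_c}$ vanishes unless $c=a_5$, and $w_{\pi^6_c}$ vanishes unless $c=a_6$. The two remaining amplitudes have a common value $w$, by the second relation in \eqref{ties}.

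Some jump operator has both $v_e$ and $v_f$ nonzero, so $\{a_5,a_6\}=\{i+k,j+l\}$. This has two consequences. First, $a_1,\dots,a_6$ determine $\{e,f\}$, so a term contributes to at most one of the $D/2$ pairs. Second, either $(v_e,v_f)=(w,\theta w)$ for all its jump operators, or $(v_e,v_f)=(\theta w,w)$ for all of them. Its $C_{ef}$ is then a positive multiple of $\bar\theta$ or of $\theta$, and is not real. At least two terms are needed to produce $\sqrt2$. Thus $N(\cL)\geq D$, and by construction $N(\cL)=D$.

Finally, suppose that generators with $N<D$ converge to $\cL$. Along a subsequence, the matrices $C$ of their terms converge, being positive with bounded sum, and so do the numbers $x_\alpha\in[0,1]$. In the limit $C(\cL)$ is a sum of fewer than $D$ positive matrices, each balanced at some $x\in[0,1]$. Any positive matrix can be written as $\sum_vv_e\overline{v_f}$, and the argument above used nothing else. This contradiction proves the statement about neighbourhoods. \hfill$\square$

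\medskip
The same network shows that it is hard to tell whether the formalism applies at all.

\stat{Theorem 3}{Deciding whether $N(\cL)<\infty$ is NP-hard, even for $H$ with two eigenvalues and $\cL$ commuting with the free evolution, given by rational matrix elements.}

\noindent\emph{Proof.} Given rational numbers $b_t$ and $p_{st}=p_{ts}$, it is NP-complete to decide whether they are the first and second moments of a probability distribution on $\{0,1\}^Q$ \cite{Pit}. Use the equations \eqref{A} alone, with $x_0=1/4$ and $\eta=3^{-Q}$. Each bit string defines by \eqref{bits} a solution with $m=1$. Its network generator annihilates the Gibbs state, since it is balanced and its jump operators are multiples of monomial ones.

Every rate of this generator is a sum of variables of \eqref{A}, because $xm=m'$, $xm'=m''$ and $xb_t=b_t'$. Every variable is a polynomial of degree at most two in the bits. The generator is therefore an explicit affine function of the $b_t$ and the products $b_sb_t$. Substitute the given numbers for these and call the result $\cL$. This takes polynomial time. If a coefficient is negative, the numbers are not moments. Otherwise $\cL$ is a generator obeying the ties, with $m=1$ and $W=0$.

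If the numbers are moments, then $\cL$ is an average of the generators of the bit strings, so $N(\cL)<\infty$. Conversely, all terms of a thermal decomposition have $W=0$. By Lemma 2, their values of $m$ are then the weights of a distribution on bit strings with the given moments. \hfill$\square$

\medskip
The temperatures in Theorem 1 lie very close together, so one should also ask how many are needed when an error is allowed. Let $\|\cdot\|_\diamond$ be the diamond norm, and fix $0<\beta_-<\beta_+$.

\stat{Theorem 4}{(a) Let the spectrum of $H$ lie in an interval of length $E$. Let $\cL$ have a thermal decomposition with all $1/T_\alpha\in[\beta_-,\beta_+]$, with Hamiltonian parts commuting with $H$, and with jump operators of definite Bohr frequency. Put $\Gamma=\|\sum_{\alpha,v}v^\dagger v\|$. For every $N\ge2$ there is an $\cL'$ with $N(\cL')\le N$ and
\[
\|\cL-\cL'\|_\diamond\le\tfrac14\Gamma(E\delta)^2e^{E\delta/2},\qquad\delta=\frac{\beta_+-\beta_-}{N-1}.
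\]
(b) For every $N$ there is such an $\cL$, with $E=2\omega$ and $\Gamma\le e^{\beta_+\omega}$, for which $N(\cL')\le N$ implies
\[
\|\cL-\cL'\|_\diamond\ge\frac{\chi^2}{5e^{\beta_+\omega}+\chi^2},\qquad\chi=\frac{\omega(\beta_+-\beta_-)}{2N}.
\]}

At fixed energy, rate and temperature scales, the worst-case number for accuracy $\varepsilon$, over all dimensions, is therefore $\Theta(\varepsilon^{-1/2})$.

\medskip
\noindent\emph{Proof.} (a) Shift $H$ so that $\|H\|\le E/2$. Let $\Psi_\alpha\rho=\sum_vv\rho v^\dagger$, summed over the jump operators of $\cL_\alpha$, and let $\mathcal A\rho=\frac12\{H,\rho\}$. For a Hermiticity-preserving map $\Psi$ write $\widehat\Psi=\Psi-\frac12\{\Psi^*(1),\cdot\}$, so that $\|\widehat\Psi\|_\diamond\le2\|\Psi\|_\diamond$.

The map $\Psi_\alpha^s=\Psi_\alpha e^{s\mathcal A}$ has Kraus operators $ve^{sH/2}$. Since $\Psi_\alpha^*(1)$ commutes with $H$, with $\beta_\alpha=1/T_\alpha$ we have
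\[
\widehat{\Psi^s_\alpha}\,e^{-(\beta_\alpha+s)H}=\widehat{\Psi_\alpha}\,e^{-\beta_\alpha H}=0 .
\]
Place $N$ equally spaced grid points in $[\beta_-,\beta_+]$, including its ends. Let $\beta_\alpha+s_\pm$ be the grid points adjacent to $\beta_\alpha$, with $s_-\le0\le s_+=s_-+\delta$. Define $\cL'$ by replacing each $\Psi_\alpha$ with the linear interpolation $(s_+\Psi_\alpha^{s_-}-s_-\Psi_\alpha^{s_+})/\delta$. Then $N(\cL')\le N$.

By Taylor's formula, the total change in $\sum_\alpha\Psi_\alpha$ is
\[
\int_{-\delta}^{\delta}\Bigl(\sum_\alpha g_\alpha(s)\Psi_\alpha\Bigr)\mathcal A^2e^{s\mathcal A}\,ds ,
\]
where the interpolation kernels satisfy $0\le g_\alpha\le\delta/4$. The map in brackets is completely positive, with norm at most $\Gamma\delta/4$. Also $\|\mathcal A\|_\diamond\le E/2$. The integral thus has norm at most $\frac18\Gamma(E\delta)^2e^{E\delta/2}$, and the change in the generator is at most twice that.

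(b) Let $\cL$ be a sum of $N+1$ cycles \eqref{cycle} on disjoint triples of states. Take their inverse temperatures equally spaced in $[\beta_-,\beta_+]$, including its ends. If $N(\cL')\le N$, the parameter $x_*$ of some cycle satisfies $|\ln(x_\alpha/x_*)|\ge\chi$ for all terms of $\cL'$.

Call the states of that cycle $0,1,2$. For one term, with $x=x_\alpha$, let $R_0$ and $R_2$ be the total rates out of $0$ and $2$. Put $r=r_{1\to2}$ and $\xi=R_2-r_{2\to0}\ge0$. Balance at $2$ gives $R_2\ge r/x$. Balance at $0$ gives $R_0\ge x^2(R_2-\xi)\ge xr-\xi$. Hence
\[
\frac{R_0+\xi}{x_*}+x_*R_2-2r\ \ge\ \Bigl(\frac x{x_*}+\frac{x_*}x-2\Bigr)r\ \ge\ \chi^2r .
\]
Summing over the terms, the outer inequality holds for $\cL'$. For $\cL$ the left side vanishes and $r=1$. Each of $R_0,R_2,\xi,r$ differs between $\cL$ and $\cL'$ by at most $\varepsilon=\|\cL-\cL'\|_\diamond$. So $5\varepsilon/x_*\ge\chi^2(1-\varepsilon)$, and $1/x_*\le e^{\beta_+\omega}$ gives the claim. \hfill$\square$

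\medskip
These results concern additive decompositions with state-independent temperatures and a fixed $H$. They do not cover chemical potentials or fast periodic driving, and the extremal examples are engineered. Within that scope they mark the limit of local temperatures. Weak-coupling models of thermal machines can always be written with one hot and one cold bath. Once collisions without detailed balance are allowed, an exact description may need almost as many temperatures as the master equation has parameters.

\end{document}
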